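\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\track{\mathcal{T}}
\def\Ls{\mathcal{L}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\spt}{spt}

\title[Minimizing movements for periodic perimeters]
{Homogenization of minimizing movements for periodic perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Almgren--Taylor--Wang scheme for a general $\eps$--periodic
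perimeter, with time step comparable to $\eps$. In every dimension we obtain an
explicit limit law: the curvature of the homogenized perimeter is given by the
mean distance between level sets of the corrector. For almost every smooth
elliptic medium and arbitrary bounded initial sets, the scheme converges to the
unique level--set flow of this law. A pinning threshold appears exactly in the
directions in which the corrector has a gap. For every smooth elliptic planar
medium, time steps slightly smaller than $\eps$ produce the curvature flow
predicted by the Einstein relation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper describes the limit, as $\eps\to0$, of the motion of sets
$E\subset\R^n$ driven by the energy
\begin{equation}\label{e:energy}
F_\eps(E)=\int_{\partial^*E}\varphi\Bigl(\frac x\eps,\nu^E\Bigr)\,
d\mathcal H^{n-1}+\int_E g\Bigl(\frac x\eps\Bigr)\,dx,
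\end{equation}
where the surface tension $\varphi$ and the forcing term $g$ are periodic in
space. The motion is generated by the scheme of \cite{ATW,LS}: given a time step
$\tau$, the set $E_k$ minimizes
\begin{equation}\label{e:scheme}
F_\eps(E)+\frac1\tau\int_{E\triangle E_{k-1}}\dist(x,\partial E_{k-1})\,dx .
\end{equation}
The integrand $\varphi$ may be smooth, crystalline, or discontinuous in space.
Our main concern is the critical regime $\tau/\eps\to\gamma\in(0,\infty)$, in
which a front crosses a bounded number of periods at each step.

These energies model phase boundaries in heterogeneous materials, and their
static theory is well developed \cite{Am,CdL,CT,CGN}. They $\Gamma$--converge to
a perimeter with a homogeneous density $\sigma$, plus $\bar g|E|$, where $\bar g$
is the mean of $g$. The value $\sigma(\nu)$ is the energy of a corrector
$S_\nu(y)=\nu\cdot y+\text{periodic}$, whose level sets are plane--like
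minimizers. These level sets may leave gaps, and $\sigma$ may have a corner at
every rational direction even if $\varphi$ is smooth \cite{CGN,FM}.

We prove that the correctors also determine the dynamics. Let $v$ be the inward
normal velocity and $\kappa_\sigma$ the curvature associated with $\sigma$. The
limit law is
\begin{equation}\label{e:intro}
\kappa_\sigma+\bar g=\frac1\gamma\,H(\nu,\gamma v),\qquad
H(\nu,\delta)=\int_{[0,1)^n}\dist\bigl(y,\{S_\nu>S_\nu(y)+\delta\}\bigr)\,dy
\quad(\delta>0),
\end{equation}
with a symmetric formula for $\delta<0$ and with the jumps of $H$ filled in. For
every medium, all limits of the scheme satisfy \eqref{e:intro} as a pair of
inequalities. If the correctors are unique and, for instance, $\bar g=0$, then the
law has a unique level--set flow and the scheme converges to it, globally in time
and through singularities (Theorem \ref{t:main}). The correctors are unique for
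almost every smooth elliptic medium. In the plane we also cover almost every
perturbation of an arbitrary, possibly crystalline, medium (Theorem
\ref{t:plane}). The law is in general not the gradient flow of the
$\Gamma$--limit. It has a pinning threshold exactly when $S_\nu$ has a gap, and it
quantizes the velocity in each rational direction with a unique corrector.

The problem belongs to the study of minimizing movements along families of
functionals \cite{Br}. Braides, Malusa and Novaga \cite{BMN}, who homogenized the
time--continuous square crystalline flow with a layered forcing term, single out
inhomogeneous perimeters such as \eqref{e:energy} and point to the lack of a
general theory for the resulting motions. Critical limit laws have been computed
for oscillating energies on the real line \cite{ABZ}, and for a series of planar
lattice models, where the motion reduces to a system of ODEs
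\cite{BGN,BSc,Ru,BSo}. In higher dimension, Chambolle, De Gennaro and Morini
\cite{CDM} treat translation invariant lattice energies with a modified distance,
designed to remove pinning. To our knowledge, no critical limit law was known for
general periodic perimeters, in any dimension $n\ge2$.

For $\tau\ll\eps$ one expects the Einstein relation $v=\mu(\nu)\kappa_\sigma$,
where $\mu$ is the linear response to a small force \cite{Sp,FM}. Results of this
type for time--continuous models assume smooth standing waves \cite{BS}, or a
layered medium \cite{BCN,Mo}, or concern examples in which nothing moves
\cite{FM}. We show that $H(\nu,\delta)/\delta\to\int|\nabla S_\nu|^{-1}$ as
$\delta\to0$, with no regularity assumption on $S_\nu$. For every smooth elliptic
planar medium we deduce that the scheme converges to the Einstein flow, provided
that $\tau/\eps\to0$ slowly enough (Theorem \ref{t:einstein}). We do not reach the
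time--continuous flow. Nor do we prove convergence in the critical regime for all
media with several correctors.

The main difficulty is that neither $\sigma$ nor $S_\nu$ is regular enough for
perturbed test functions. We regularize the discrete flow instead, by taking its
space--time distance function and allowing only displacements in
$\eps\Z^n\times\tau\Z$. This use of lattice translations is in the spirit of
\cite{CdL}. The resulting function inherits a one--sided minimality from the
scheme, and this forces its blow--ups at scale $\eps$ to be correctors. The limit
inequality leads to a notion of solution modeled on that of Chambolle, Morini and
Ponsiglione \cite{CMP}. Since \cite{CMP,CMNP} require a law which is linear in the
curvature, and \cite{GP} a polyhedral anisotropy, we prove the comparison
principle that we need.

\smallskip

Section \ref{s:sett} introduces the scheme and the notion of solution. Section
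\ref{s:corr} deals with the correctors and with the function $H$. In Section
\ref{s:eff} we pass to the limit, first in arbitrary dimension, then under weaker
assumptions in the plane, and finally for smaller time steps.

\section{Setting of the problem}\label{s:sett}

\subsection{Notation}

Throughout, $n\ge2$, $Q=[0,1)^n$, and periodic means $\Z^n$--periodic. A unit
vector is \emph{rational} if it is a multiple of a vector of $\Z^n$. For
$u\in BV_{loc}$, $\nabla u$ is the density of the absolutely continuous part of
$Du$. Sets which are defined up to null sets, such as minimizers and level sets of
$BV$ functions, are represented by their points of density one. We write
$\sd_E=\dist(\cdot,E)-\dist(\cdot,\R^n\setminus E)$.

Closed sets converge in the sense of Kuratowski, that is, their distance functions
converge locally uniformly. This topology is compact and metrizable.

\subsection{The oscillating energies}

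The function $\varphi(y,p)$ is lower semicontinuous on $\R^n\times\R^n$, periodic
in $y$, convex and positively one--homogeneous in $p$, and
\[
c_0|p|\le\varphi(y,p)\le c_0^{-1}|p|
\]
for some $c_0>0$. The function $g\in L^\infty(\R^n)$ is periodic with mean
$\bar g$, and $g_\eps=g(\cdot/\eps)$. We call $\varphi$ \emph{elliptic} if it is
even in $p$, of class $C^3$ for $p\ne0$, and $\varphi(y,\cdot)-c|\cdot|$ is convex
for some $c>0$ and all $y$. Smooth periodic Riemannian metrics are an example. Set
\[
J_\eps(u;U)=\int_U\varphi\Bigl(\frac x\eps,Du\Bigr),\qquad
P_\eps(E;U)=J_\eps(-\mathbf 1_E;U).
\]
The functional $J_\eps$ is convex, it is $L^1_{loc}$--lower semicontinuous if $U$
is open, and $J_\eps(u;U)=\int_\R P_\eps(\{u\le s\};U)\,ds$ (see \cite{AFP}). It
follows that
\begin{equation}\label{e:submod}
P_\eps(E\cup F;U)+P_\eps(E\cap F;U)\le P_\eps(E;U)+P_\eps(F;U).
\end{equation}

\subsection{Discrete flows}

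\begin{defn}[Discrete flow, track]
Let $0<\tau\le1$. A sequence of measurable sets $(E_k)_{k\ge0}$ is a
\emph{discrete flow} if, for $k\ge1$, $E_k$ has locally finite perimeter and
minimizes
\[
P_\eps(E)+\int_E\Bigl(g_\eps+\frac1\tau\sd_{E_{k-1}}\Bigr)dx
\]
under compactly supported perturbations. If $E_{k-1}$ is $\emptyset$ or $\R^n$,
this means $E_k=E_{k-1}$. The \emph{track} of the flow is
$\track=\bigcup_{k\ge0}\overline{E_k}\times\{k\tau\}$.
\end{defn}

If $E_0$ is bounded, global minimization produces a discrete flow of bounded sets;
this is the scheme \eqref{e:scheme}. The complements of a discrete flow form a
discrete flow for $\varphi(y,-p)$ and $-g$.

We shall use the density estimates of \cite{ATW,LS}. For $k\ge1$,
$x\in\partial E_k$ and $r\le\sqrt\tau$,
\begin{equation}\label{e:dens}
\min\{|B_r(x)\cap E_k|,|B_r(x)\setminus E_k|\}\ge cr^n,\qquad
cr^{n-1}\le P_\eps(E_k;B_r(x))\le Cr^{n-1}.
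\end{equation}
Their proof compares $E_k$ with $E_k\setminus B_r(x)$ and $E_k\cup B_r(x)$ and
applies the isoperimetric inequality, first to get
$|\sd_{E_{k-1}}(x)|\le C\sqrt\tau$ and then to get \eqref{e:dens}. Hence the
constants depend only on $n$, $c_0$ and $\|g\|_\infty$. Local minimizers of $P_1$
satisfy \eqref{e:dens} for all $r>0$. By a covering argument, for
$\ell\le\sqrt\tau$,
\begin{equation}\label{e:cover}
\bigl|\{x\in B_R(x_0):\dist(x,\partial E_k)\le\ell\}\bigr|
\le C\ell\,P_\eps(E_k;B_{R+2\ell}(x_0)).
\end{equation}

\begin{lem}\label{l:balls}
There are $M,c_1>0$, depending only on $n$, $c_0$, $\|g\|_\infty$, such that every
discrete flow with $M\eps\le\sqrt\tau$ has the following properties.
\begin{itemize}
\item[(i)] If $k\ge1$ and $x\in\overline{E_k}$, then $E_k\cap B_{M\eps}(x)$
contains a translate of $\eps Q$.
\item[(ii)] If $B_{4R}(x)\subset E_j$ with $R\le1$, then $B_R(x)\subset E_{j+k}$
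whenever $0\le k\tau\le c_1R^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\ell=\sqrt n\,\eps$. We may assume that some $x_0\in\partial E_k$ lies
within distance $\ell$ of $x$. Take $R=M\eps/2$ in \eqref{e:cover}. For $M$ large,
\eqref{e:dens} shows that $E_k\cap B_R(x_0)$ has a point at distance larger than
$\ell$ from $\partial E_k$.

(ii) Let $k\ge1$, and let $(A_i)$ be a discrete flow of global minimizers with
$A_0=B_R(0)$ and with the constant forcing term $\|g\|_\infty+1$. If
$\xi\in\eps\Z^n$ and $A_0+\xi\subset E_j$, then $A_i+\xi\subset E_{j+i}$ for all
$i$. This follows by induction from \eqref{e:submod}, comparing the two sets with
their intersection and their union, because the volume terms are strictly ordered.

The energies $e_i$ of $A_i$ satisfy $P_\eps(A_i)\le e_i\le CR^{n-1}$ and
$\int_{A_i\triangle A_{i-1}}|\sd_{A_{i-1}}|\le\tau(e_{i-1}-e_i)$. By
\eqref{e:cover}, which also holds for the ball $A_0$,
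\[
|A_i\triangle A_{i-1}|\le C\ell R^{n-1}+\frac\tau\ell\,(e_{i-1}-e_i).
\]
Summing with $\ell=\sqrt{\tau/k}$ gives
$|A_k\triangle A_0|\le C\sqrt{k\tau}\,R^{n-1}$. If $c_1$ is small, then $A_k$
meets $A_0$ and $M\eps\le R/2$. By (i), $A_k\cap B_{3R/2}(0)$ contains a translate
of $\eps Q$. Every $y\in B_R(x)$ therefore lies in $A_k+\xi$ for some
$\xi\in\eps\Z^n$ with $|\xi-x|\le5R/2$, and then $A_0+\xi\subset B_{4R}(x)$.
\end{proof}

\subsection{Nonlinear curvature flows}

In this subsection $\sigma\colon\R^n\to\R$ is any convex and positively
one--homogeneous function.

\begin{defn}[Curvature inequalities]
Let $U$ be open, $u$ locally Lipschitz in $U$, and $f\in L^\infty_{loc}(U)$. We
write $\kappa_\sigma(u)\le f$ in $U$ if there is a measurable field
$z\in\partial\sigma(\nabla u)$ with $\dive z\le f$ in the sense of distributions.
The inequality $\kappa_\sigma(u)\ge f$ is defined in the same way.
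\end{defn}

These inequalities are unchanged when $u$ is composed with an increasing
diffeomorphism.

\begin{rk}\label{r:minimax}
We have $\kappa_\sigma(u)\le f$ as soon as
\[
\int_U\bigl(\sigma(\nabla u+\nabla\eta)-\sigma(\nabla u)+f\eta\bigr)\,dx\ge0
\qquad\text{for all }\eta\in C_c^\infty(U),\ \eta\ge0.
\]
Indeed, replacing $\eta$ by $\lambda\eta$ with $\lambda\downarrow0$ gives
$\max_z\int(z\cdot\nabla\eta+f\eta)\ge0$. The maximum is over the convex,
weakly$^*$ compact set of selections of $\partial\sigma(\nabla u)$, so by the
minimax theorem one field $z$ works for all $\eta$.
\end{rk}

\begin{rk}\label{r:weakmax}
Suppose that $\kappa_\sigma(u_1)\le k_1$ and $\kappa_\sigma(u_2)\ge k_2$ in $U$,
with $k_1,k_2$ constant, and that $\emptyset\ne\{u_1<u_2\}\Subset U$. Then
$k_1\ge k_2$. Indeed, if $\eta=(u_2-u_1)^+$, the monotonicity of $\partial\sigma$
gives $0\ge\int(z_1-z_2)\cdot\nabla\eta\ge(k_2-k_1)\int\eta$.
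\end{rk}

We consider laws of the form
\begin{equation}\label{e:law}
K^-(\nu,v)\le\kappa_\sigma\le K^+(\nu,v),
\end{equation}
where $\nu$ is the outer normal and $v$ the inward velocity. The functions $K^\pm$
are locally bounded and nondecreasing in $v$, $K^+$ is upper semicontinuous, and
$K^-$ is lower semicontinuous. We extend $K^\pm$ to be zero--homogeneous in $\nu$.

Let $E\subset\R^n\times[0,\infty)$ be closed, with sections $E(t)$, and let $d_E$
be the Euclidean distance from $E$ \emph{in $\R^{n+1}$}. A point
$(x,t)\in\R^{n+1}$ is \emph{regular} if there is a vector $e$ such that every
nearest point $(x',t')\in E$ satisfies $t'>0$ and $e\cdot(x-x')>0$. The regular
points form an open set $R_E$, which we take to be empty if $E$ is. Where $d_E$ is
differentiable in $R_E$, the nearest point is unique,
$(\nabla d_E,\partial_td_E)=(x-x',t-t')/d_E$, and we set
$v_E=\partial_td_E/|\nabla d_E|$. We shall often use that if $E_j\to E$ and
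$(x_j,t_j)\to(x,t)$, then nearest points of $E_j$ to $(x_j,t_j)$ accumulate only
at nearest points of $E$ to $(x,t)$.

\begin{defn}[Inner, outer and level--set flows]\label{d:flow}
A closed set $E\subset\R^n\times[0,\infty)$ is an \emph{inner flow} of
\eqref{e:law} if
\begin{itemize}
\item[(a)] for some $L$, $\dist(x,E(s))\le L\sqrt{t-s}$ whenever $x\in E(t)$ and
$0\le s\le t\le s+1$;
\item[(b)] $\kappa_\sigma(d_E(\cdot,t))\le K^+(\nabla d_E,v_E)$ in $R_E(t)$, for
almost every $t\in\R$.
\end{itemize}
A relatively open subset of $\R^n\times[0,\infty)$ is an \emph{outer flow} if its
complement $D$ satisfies (a), and
$\kappa_\sigma(-d_D(\cdot,t))\ge K^-(-\nabla d_D,-v_D)$ in $R_D(t)$ for almost
every $t$. A continuous function $u$ on $\R^n\times[0,\infty)$ is a
\emph{level--set flow} if $\{u\le s\}$ is an inner flow and $\{u<s\}$ is an outer
flow for every $s$.
\end{defn}

To understand (b), observe that the sublevel set of $d_E$ through $(x,t)$ contains
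the translate $E+(x-x',t-t')$ and touches it at $(x,t)$. In the smooth case the
two sets have the same normal and velocity there, and the larger one has the
smaller curvature.

\section{Correctors}\label{s:corr}

\subsection{The cell problem}

From now on $\sigma$ is the homogenized surface tension
\begin{equation}\label{e:cell}
\sigma(p)=\min\{J_1(S;Q):\ S\in BV_{loc}(\R^n),\ S(y)-p\cdot y\text{ is periodic}\}.
\end{equation}
It is convex and positively one--homogeneous, and
$c_0|p|\le\sigma(p)\le c_0^{-1}|p|$.

\begin{defn}[Corrector]
A \emph{corrector} in the direction $\nu$, $|\nu|=1$, is a minimizer $S$ of
\eqref{e:cell} for $p=\nu$ such that $S-\nu\cdot y$ has mean zero. It has a
\emph{gap} if it is constant on some ball.
\end{defn}

The pairs $(\nu,S)$ form a compact set for the $L^1_{loc}$ convergence. The next
statement is known for continuous $\varphi$ \cite{Am,CdL,CT}. We recall the
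arguments, which need only lower semicontinuity.

\begin{prop}\label{p:static}
\begin{itemize}
\item[(i)] Every corrector satisfies $|S-\nu\cdot y|\le C$, and all the sets
$\{S\le s\}$ and $\{S<s\}$ are local minimizers of $P_1$.
\item[(ii)] Let $w$ be Lipschitz and $0\le\zeta\in C_c(\R^n)$. If $BV$ functions
$w^\eps$ converge to $w$ uniformly near $\spt\zeta$, then
\[
\liminf_{\eps\to0}\int\zeta\,\varphi\Bigl(\frac x\eps,Dw^\eps\Bigr)
\ge\int\zeta\,\sigma(\nabla w)\,dx.
\]
For a suitable choice of $w^\eps$ the limit exists and equality holds.
\end{itemize}
\end{prop}

\begin{proof}
(i) Comparing $\pi=S-\nu\cdot y$ with $\min\{\pi,s\}$ gives
$\int_Q|D(\pi-s)^+|\le C|Q\cap\{\pi>s\}|$. For $s$ above a median of $\pi$, the
Sobolev inequality on the torus shows that $I(s)=\int_Q(\pi-s)^+$ satisfies
$I\le C(-I')^{1+1/n}\le C$. Hence $I$ vanishes at a bounded distance from the
median. The lower bound is symmetric.

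Let $\eta\in BV$ be supported in the interior of a lattice cube of side $N$.
Extend it $N\Z^n$--periodically, and average its $N^n$ integer translates. The
result is periodic, so convexity shows that $S+\eta$ has no less energy than $S$
in the cube. Thus $S$ is a local minimizer of $J_1$. By the coarea formula so are
its truncations, and its level sets are limits of rescaled truncations, as in
\cite{BDG}.

(ii) Let $\ell$ be affine with gradient $p$, and let $0\le\theta\in
C^1_c(\{\zeta>0\})$ have integral one. Use the $\eps\Z^n$--periodic function
$\eps^n\sum_{m\in\Z^n}[\theta(w^\eps-\ell)](\cdot+\eps m)$, rescaled, as the
periodic part of a competitor in \eqref{e:cell}. This gives
\[
\sigma(p)\le\int\theta\,\varphi\Bigl(\frac x\eps,Dw^\eps\Bigr)
+C\int|w^\eps-\ell||\nabla\theta|\,dx+o(1).
\]
Let $\eps\to0$, and then concentrate $\theta$ at a point where $\ell$ is tangent
to $w$. It follows that every weak limit of the energy measures has density at
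least $\sigma(\nabla w)$. If $w$ is piecewise affine, equality is attained by
adding on each simplex the rescaled periodic part of a minimizer of
\eqref{e:cell}, since by (i) the jumps across the faces are $O(\eps)$. The general
case follows by approximation and a diagonal argument.
\end{proof}

\subsection{The distance between level sets}

For a measurable function $S$ set
\[
\rho_S(y,s)=-\sd_{\{S\le s\}}(y)=\dist(y,\{S>s\})-\dist(y,\{S\le s\}).
\]
This is nondecreasing in $s$. If $S$ is a corrector, then
$y\mapsto\rho_S(y,S(y)+\delta)$ is periodic, and we define
\begin{equation}\label{e:H}
\begin{gathered}
H_S(\delta)=\int_Q\rho_S(y,S(y)+\delta)\,dy,\\
H^+(\nu,\delta)=\sup_S H_S(\delta+),\qquad H^-(\nu,\delta)=\inf_S H_S(\delta-).
\end{gathered}
\end{equation}
Here $H_S(\delta\pm)$ are the one--sided limits, and $S$ ranges over the
correctors in the direction $\nu$. Passing from $\varphi(y,p)$ to $\varphi(y,-p)$
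changes $S$ into $-S$ and $H^\pm(\nu,\delta)$ into $-H^\mp(-\nu,-\delta)$. We call
this the \emph{reflection symmetry}.

\begin{lem}\label{l:usc}
Let $S_j\to S$ in $L^1_{loc}$, where $S$ minimizes \eqref{e:cell} for some
$p\ne0$, and let $s_j\to s<s'$. Assume that, in each fixed ball and for $j$ large,
the points $y'$ of $A_j=\{S_j\le s_j\}$ satisfy $|A_j\cap B_r(y')|\ge cr^n$ for
$r\le1$. Then $\limsup_j\rho_{S_j}(y,s_j)\le\rho_S(y,s')$ for every $y$.
\end{lem}

\begin{proof}
If $\{S>s'\}$ has positive measure in $B_r(y)$, so does $\{S_j>s_j\}$ for $j$
large. If $\{S\le s'\}$ is null in $B_r(y)$, then $|A_j\cap B_r(y)|\to0$. By the
density bound, $A_j$ then eventually misses each smaller concentric ball.
\end{proof}

\begin{prop}\label{p:H}
\begin{itemize}
\item[(i)] $H^+$ is upper and $H^-$ is lower semicontinuous. Both are
nondecreasing in $\delta$, and $|H^\pm(\nu,\delta)-\delta|\le C$.
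\item[(ii)] If the corrector in the direction $\nu$ is unique, then
$H^+(\nu,\delta)\le H^-(\nu,\delta')$ for $\delta<\delta'$.
\item[(iii)] $H^\pm(\nu,\delta)/\delta\ge c>0$ for all $\nu$ and all
$\delta\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
Monotonicity and (ii) are clear, and the bound in (i) follows from Proposition
\ref{p:static}(i). If correctors $S_j$ converge to $S$ almost everywhere and
$\delta_j\to\delta$, then Lemma \ref{l:usc} and Fatou's lemma give
$\limsup H_{S_j}(\delta_j)\le H_S(\delta+)$. Compactness and the reflection
symmetry complete the proof of (i).

For (iii) we may assume $\delta>0$. Let $y$ be a Lebesgue point of a corrector
$S$. By \eqref{e:dens}, $y$ is interior to $\{S\le s\}$ for every $s>S(y)$. Thus
\begin{equation}\label{e:r}
r=r_\delta(y):=\rho_S(y,S(y)+\delta)=\dist(y,\{S>S(y)+\delta\})>0 .
\end{equation}
For $S(y)<s<S(y)+\delta$ the boundary of $\{S\le s\}$ meets $\overline B_r(y)$. By
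\eqref{e:dens} and the coarea formula, $|DS|(B_{2r}(y))\ge c\delta r^{n-1}$. Hence
$\delta/r\le C\,\mathsf M(|DS|)(y)$, where $\mathsf M$ is the Hardy--Littlewood
maximal operator. By the weak $L^1$ inequality, $r\ge c\delta$ on half of $Q$.
\end{proof}

\begin{prop}[Pinning and linear response]\label{p:small}
Let $S$ be a corrector.
\begin{itemize}
\item[(i)] If $S$ has a gap, then $H_S(0-)<0<H_S(0+)$. Otherwise $H_S(0\pm)=0$.
\item[(ii)] $\displaystyle\lim_{\delta\to0}\frac{H_S(\delta)}\delta
=\int_Q\frac{dy}{|\nabla S|}\in(0,+\infty]$.
\end{itemize}
\end{prop}

\begin{proof}
By symmetry we consider $\delta>0$, and we use the notation \eqref{e:r}.

(i) We have $H_S(0+)=\int_Q\dist(y,\{S>S(y)\})\,dy$, which is positive if $S$ has
a gap. Conversely, if the integrand is positive at a Lebesgue point $y$, then
$S(y)$ is the essential supremum of $S$ on a ball with rational center and radius.
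There are countably many such values. So $H_S(0+)>0$ implies $|\{S=s\}|>0$ for
some $s$. The boundaries of $\{S\le s\}$ and $\{S<s\}$ are null by \eqref{e:dens},
and therefore $\{S=s\}$ contains a ball.

(ii) For almost every $y$, the functions $x\mapsto(S(y+\delta x)-S(y))/\delta$
converge in $L^1_{loc}$ to $\nabla S(y)\cdot x$. Their level sets satisfy
\eqref{e:dens}, so that $r_\delta(y)/\delta\to1/|\nabla S(y)|$. By Fatou's lemma,
it remains to dominate $r_\delta/\delta$ when $1/|\nabla S|\in L^1(Q)$.

The set $A=B_r(y)\cap\{S>S(y)-\delta\}$ has measure at least $cr^n$, and
$S\le S(y)+\delta$ on it. By \eqref{e:dens} and the coarea formula,
$\int_A|\nabla S|\le C\delta r^{n-1}$. Jensen's inequality gives
\[
\Bigl(\frac r\delta\Bigr)^{1/2}\le\frac C{|A|}\int_A|\nabla S|^{-1/2}
\le C\,\mathsf M\bigl(|\nabla S|^{-1/2}\bigr)(y),
\]
and the last function belongs to $L^2(Q)$.
\end{proof}

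\subsection{Uniqueness of correctors}

For elliptic $\varphi$ we use the following results of Chambolle, Goldman and
Novaga \cite{CGN}. The sublevel sets of the correctors in a direction $\nu$ are
plane--like minimizers with the strong Birkhoff property. These minimizers are
totally ordered by inclusion, the union of their boundaries is closed, and
$\sigma$ is differentiable at $\nu$ if this union is $\R^n$. Consequently:
\begin{itemize}
\item[(E1)] if $\nu$ is not rational, the corrector is unique;
\item[(E2)] if $\sigma$ is not differentiable at $\nu$, there is a ball on which
all the correctors in the direction $\nu$ are constant.
\end{itemize}
For (E1), take two correctors $S,S'$ and let
$h(s)=\inf\{s':\{S\le s\}\subset\{S'\le s'\}\}$. This monotone function commutes
with the dense group of translations $\nu\cdot\Z^n$, so it is a translation. By the
ordering, $S'-S$ is constant. We also recall from \cite{CGN} that, for $n=2$,
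$\sigma$ is differentiable at every direction which is not rational.

When $n=2$, let $\Ls_\sigma$ be the measure $\sigma+\sigma''$ on the unit circle.
It is the image under the Gauss map of the length measure on the boundary of the
Wulff shape $W=\partial\sigma(0)$. Its atoms are the directions where $\sigma$ is
not differentiable. We consider two conditions:
\begin{itemize}
\item[(U)] the corrector is unique in every direction;
\item[(U$_2$)] $n=2$, and the corrector is unique in $\Ls_\sigma$--almost every
direction.
\end{itemize}

They are generic, by an argument which goes back to Ma\~n\'e \cite{Ma} (see also
\cite{CGN}). Endow $[-1,1]^\N$ with the product of the uniform probabilities, and
let $\varphi_\omega=\varphi+\sum_i\omega_i\psi_i$ in one of the following cases.
\begin{itemize}
\item[(A)] $\varphi$ is elliptic and $\psi_i=a_i(y)\varphi$, with
$\sum\|a_i\|_{C^3}\le1/2$.
\item[(B)] $\varphi$ is arbitrary and $\psi_i=b_i(y)\cdot p$, with
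$\sum\|b_i\|_{C^1}\le c_0/2$.
\end{itemize}
The $a_i$, respectively the $b_i$, are periodic and span a dense subspace of the
continuous periodic functions, respectively vector fields.

\begin{prop}[Generic uniqueness]\label{p:generic}
In case \emph{(A)}, $\varphi_\omega$ satisfies \emph{(U)} for almost every
$\omega$. In case \emph{(B)} with $n=2$, it satisfies \emph{(U$_2$)} for almost
every $\omega$.
\end{prop}

\begin{proof}
Let $\Pi\subset\R^n\setminus\{0\}$ be a point or a line. Let $m(\omega)$ be the
minimum of $\int_Q\varphi_\omega(y,DS)$ over the convex set of all $S$ such that
$S-p\cdot y$ is periodic for some $p\in\Pi$. The function $m$ is concave, so for
almost every $\omega$ all its partial derivatives exist. Then
$\int_Q\psi_i(y,DS)=\partial_im(\omega)$ for every minimizer $S$ and every $i$. In
case (B) this determines $DS$. In case (A) it determines the measure
$\varphi(y,DS)$. Applying this to two minimizers and to their average, and using
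the strict convexity of $\{\varphi(y,\cdot)\le1\}$, we see again that $DS$ is
determined.

In case (A), let $\Pi$ run over the rational directions and use (E1). In case (B),
take $\Pi_e=\{p:p\cdot e=1\}$. By Fubini's theorem, for almost every $\omega$ the
minimizer is unique, up to constants, for almost every unit vector $e$. Let $\nu$
be normal to $W$ at the point of $\partial W$ on the ray through $e$. Then
$\nu/(\nu\cdot e)$ minimizes $\sigma$ on $\Pi_e$, so its corrector is unique. The
radial projection onto $\partial W$ is Lipschitz, and (U$_2$) follows.
\end{proof}

\section{Effective motion as $\eps\to0$}\label{s:eff}

\subsection{Evolution in arbitrary dimension}

Let $\eps\to0$ and $\tau=\tau(\eps)\to0$. We say that \emph{the scheme converges}
to a law \eqref{e:law} if the following hold for every $u_0\in C(\R^n)$ which
tends to $+\infty$ at infinity.
\begin{itemize}
\item[--] There is exactly one level--set flow $u$ with $u(\cdot,0)=u_0$.
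\item[--] Let $s\in\R$, and let $(E_k^\eps)$ be any discrete flows with
$\{u_0<s\}\subset E^\eps_0\subset\{u_0\le s\}$. Then, for $\eps$ small, the set
$E^\eps=\{(x,t):x\in E^\eps_{\lfloor t/\tau\rfloor}\}$ contains any given compact
subset of $\{u<s\}$ and misses any given compact subset of $\{u>s\}$.
\end{itemize}
In particular $E^\eps\to\{u\le s\}$ in $L^1_{loc}$ unless $\{u=s\}$ has positive
measure, which happens for at most countably many $s$.

\begin{teor}[Effective motion]\label{t:main}
Let $\tau/\eps\to\gamma\in(0,\infty]$, and consider the law \eqref{e:law} with
\begin{equation}\label{e:K}
K^\pm(\nu,v)=
\begin{cases}
\gamma^{-1}H^\pm(\nu,\gamma v)-\bar g&\text{if }\gamma<\infty,\\
v-\bar g&\text{if }\gamma=\infty.
\end{cases}
\end{equation}
\begin{itemize}
\item[(i)] Every limit of tracks of discrete flows is an inner flow. Every limit
of the tracks of their complements is the complement of an outer flow.
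\item[(ii)] If $\gamma<\infty$, assume \emph{(U)}, and that for no $\nu$ the
function $H^+(\nu,\cdot)$ equals $\gamma\bar g$ on an open interval. Then the
scheme converges to this law.
\end{itemize}
\end{teor}

By Proposition \ref{p:H}(iii), the last assumption is automatic if $\bar g=0$. In
that case, by Proposition \ref{p:generic}, for almost every elliptic medium the
scheme converges for every $\gamma$. No assumption is needed if $\gamma=\infty$,
and the limit is then the gradient flow of the $\Gamma$--limit.

\begin{rk}[Pinning and quantization]
Let $S$ be the unique corrector in the direction $\nu$. The law forces $v=0$ when
\[
H_S(0-)<\gamma(\kappa_\sigma+\bar g)<H_S(0+),
\]
and this range is nonempty exactly when $S$ has a gap. Suppose that $\nu=m/|m|$
with $m\in\Z^n$ primitive. By the coarea formula, $\lfloor|m|S+c\rfloor/|m|$
minimizes \eqref{e:cell} for almost every $c$, so it equals $S$ up to a constant.
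Hence $H_S$ is a staircase, and $\gamma|m|v$ is an integer except for a discrete
set of curvatures.
\end{rk}

\begin{rk}[A crystalline example]
Let $\varphi=a(y)\sum_i|p_i|$, where $a\ge1$ is continuous and equals $1$ exactly
on the hyperplanes $\{y_i\in\Z\}$. Then $\sigma(p)=\sum_i|p_i|$, and minimizers of
\eqref{e:cell} are constant on the open unit cells. So (U) holds, and in the
coordinate directions $H_S(\delta)=\lfloor\delta\rfloor+\frac12$. For $g=0$ the
facets move with velocity $\gamma^{-1}\lfloor\gamma\kappa_\sigma+\frac12\rfloor$,
away from the jumps. This is the continuum counterpart of the law in \cite{BGN}.
\end{rk}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
By the reflection symmetry it is enough to prove the first assertion. Let the
tracks $\track^\eps$ of discrete flows $(E_k)=(E^\eps_k)$ converge to
$E\neq\emptyset$ along a sequence $\eps\to0$. Let $d^\eps$ be the distance from
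$\track^\eps$.

\medskip
\noindent\emph{Step 1: property (a) and the initial datum.}
Suppose that $\dist(x,E(s))>4R$ with $R\le1$. For $\eps$ small, $B_{4R}(x)$ misses
$E_{\lfloor s/\tau\rfloor}$. Lemma \ref{l:balls}(ii), applied to the complements,
gives $x\notin E(t)$ for $s<t<s+c_1R^2$. This proves (a) for $t-s<c_1$, and then
for $t-s\le1$ by iteration. The same argument shows that
\begin{equation}\label{e:init}
\text{every point of $E(0)$ is a limit of points of $E_0^\eps$.}
\end{equation}
This step uses only $\tau\to0$ and $M\eps\le\sqrt\tau$.

\medskip
\noindent\emph{Step 2: the lattice distance.}
Fix $t$ such that $d_E$ is differentiable at $(x,t)$ for almost every $x$, and an
open set $U\Subset R_E(t)$. Constants may now depend on $U$ and $\gamma$. With
$(\xi,k)$ ranging over $\eps\Z^n\times\{1,2,\dots\}$, define
\[
u^\eps(x)=\min\{|(\xi,t-k\tau)|:x\in E_k+\xi\},\qquad
\tilde u^\eps(x)=\min\{|(\xi,t-k\tau)|:x\in E_{k-1}+\xi\}.
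\]
For $x$ near $\overline U$ and $\eps$ small, the nearest points of $\track^\eps$
to $(x,t)$ and to $(x,t-\tau)$ lie at positive times. A translate of $\eps Q$
contains a point of $x+\eps\Z^n$. Hence Lemma \ref{l:balls}(i) gives, near
$\overline U$,
\begin{equation}\label{e:close}
0\le u^\eps-d^\eps(\cdot,t)\le M\eps,\qquad
0\le\tilde u^\eps-d^\eps(\cdot,t-\tau)\le M\eps .
\end{equation}
Set
\[
f^\eps(x)=\frac1\tau\,\rho_{\tilde u^\eps}(x,u^\eps(x)).
\]
Near each regular point we have $e\cdot\nabla d^\eps\ge c>0$ for some unit vector
$e$ and all small $\eps$. By \eqref{e:close} and $\eps\le C\tau$, for $C'$ large
we have $\tilde u^\eps>u^\eps(x)$ on $B_\tau(x+C'\tau e)$ and
$\tilde u^\eps<u^\eps(x)$ on $B_\tau(x-C'\tau e)$. Therefore $|f^\eps|\le C$ in
$U$.

We claim that, for every bounded $\eta\in BV$ with $\eta\ge0$ and
$\spt\eta\Subset U$,
\begin{equation}\label{e:oneside}
J_\eps(u^\eps+\eta;U)-J_\eps(u^\eps;U)+\int(f^\eps-g_\eps)\,\eta\,dx\ge0 .
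\end{equation}
The set $A_s=\{u^\eps\le s\}$ is a finite union of sets $B=E_k+\xi$, and
$\tilde A_s=\{\tilde u^\eps\le s\}$ is the union of the corresponding sets
$E_{k-1}+\xi$. Let $F\subset A_s$ with $A_s\setminus F\Subset U$. We use
\eqref{e:submod}, the minimality of $B$, and
$\sd_{E_{k-1}+\xi}\ge\sd_{\tilde A_s}$, to get
\[
P_\eps(F;U)-P_\eps(F\cup B;U)\ge P_\eps(F\cap B;U)-P_\eps(B;U)
\ge\int_{B\setminus F}\Bigl(g_\eps+\frac1\tau\sd_{\tilde A_s}\Bigr).
\]
Adding the sets $B$ to $F$ one at a time, we obtain
\[
P_\eps(F;U)-P_\eps(A_s;U)\ge
\int_{A_s\setminus F}\Bigl(g_\eps+\frac1\tau\sd_{\tilde A_s}\Bigr).
\]
Take $F=\{u^\eps+\lambda\eta\le s\}$, with $0<\lambda<1$, and integrate in $s$:
\[
J_\eps(u^\eps+\lambda\eta;U)-J_\eps(u^\eps;U)\ge
\int_U\int_{u^\eps(x)}^{u^\eps(x)+\lambda\eta(x)}
\Bigl(g_\eps(x)-\frac1\tau\rho_{\tilde u^\eps}(x,s)\Bigr)ds\,dx.
\]
The numbers $|(\xi,t-k\tau)|$ form a locally finite set. So, for $\lambda$ small,
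$\tilde A_s=\tilde A_{u^\eps(x)}$ throughout the inner integral, and the
right--hand side equals $\lambda\int(g_\eps-f^\eps)\eta$. The convexity of
$J_\eps$ now gives \eqref{e:oneside}.

\medskip
\noindent\emph{Step 3: blow--ups are correctors.}
Let $x_0\in U$ be such that $d_E$ is differentiable at $(x_0,t)$, with gradient
$(p,q)$. Note that $p\ne0$. Choose $x_\eps\in\eps\Z^n$ with
$x_0\in x_\eps+\eps Q$. We prove that
\begin{equation}\label{e:avg}
\limsup_{\eps\to0}\int_Qf^\eps(x_\eps+\eps y)\,dy\le K^+(p,q/|p|)+\bar g .
\end{equation}

Let first $\gamma=\infty$. The gradient of $d^\eps$ tends to $(p,q)$ uniformly on
balls shrinking to $(x_0,t)$. By \eqref{e:close},
$(\tilde u^\eps(x+\tau y)-u^\eps(x))/\tau\to p\cdot y-q$, locally uniformly in $y$
and uniformly in $x\in x_\eps+\eps Q$. Hence $f^\eps\to q/|p|$ on this cube.

Let now $\gamma<\infty$. We pass to a subsequence which attains the upper limit,
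and set
\[
S^\eps(y)=\frac{u^\eps(x_\eps+\eps y)-d^\eps(x_\eps,t)}\eps,\qquad
\tilde S^\eps(y)=\frac{\tilde u^\eps(x_\eps+\eps y)-d^\eps(x_\eps,t)}\eps .
\]
The nearest point of $E$ to $(x_0,t)$ is unique. By \eqref{e:close}, as $x\to x_0$
and $\eps\to0$, every optimal pair for $u^\eps(x)$ or $\tilde u^\eps(x)$ satisfies
$(\xi,t-k\tau)\to d_E(x_0,t)(p,q)$. In particular $k\ge2$. If $(\xi,k)$ is optimal
for $u^\eps(x)$, then $(\xi+\eps m,k)$ competes for $u^\eps(x+\eps m)$ and
$(\xi,k+1)$ competes for $\tilde u^\eps(x)$. If it is optimal for
$\tilde u^\eps(x)$, then $(\xi,k-1)$ competes for $u^\eps(x)$. Expanding the
Euclidean norm to first order, we find, for each $m\in\Z^n$ and locally uniformly
in $y$,
\begin{equation}\label{e:birk}
S^\eps(y+m)=S^\eps(y)+p\cdot m+o(1),\qquad
\tilde S^\eps(y)=S^\eps(y)-\gamma q+o(1).
\end{equation}

Let $Q_N=(-N,N)^n$ with $N\in\N$. By \eqref{e:close} and \eqref{e:birk}, for $\eps$
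small we have $|S^\eps-p\cdot y|\le C$ in $Q_{N+1}$, with $C$ independent of $N$.
Let $S_p$ minimize \eqref{e:cell}. By Proposition \ref{p:static}(i), after adding
a constant to $S_p$ we have $0\le S_p-S^\eps\le C$ there. Testing the rescaled
inequality \eqref{e:oneside} with $(S_p-S^\eps)\mathbf 1_{Q_N}$ gives
\[
J_1(S^\eps;Q_N)\le(2N)^n\sigma(p)+CN^{n-1}+C\eps N^n .
\]
Thus a subsequence of $S^\eps$ converges in $L^1_{loc}$ and almost everywhere to
some $S\in BV_{loc}$. By \eqref{e:birk}, $S-p\cdot y$ is periodic. By lower
semicontinuity,
\[
(2N-2)^nJ_1(S;Q)\le(2N)^n\sigma(p)+CN^{n-1}.
\]
Letting $N\to\infty$ shows that $S$ minimizes \eqref{e:cell}. So $S/|p|$ is a
corrector, up to a constant.

We have $f^\eps(x_\eps+\eps y)=(\eps/\tau)\,\rho_{\tilde S^\eps}(y,S^\eps(y))$ and
$\tilde S^\eps\to S-\gamma q$. Every point of $\tilde A_s$ near $x_0$ belongs to a
set $E_{k-1}+\xi\subset\tilde A_s$ with $k\ge2$. By \eqref{e:dens}, Lemma
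\ref{l:usc} applies. For every $\delta>\gamma q$ and almost every $y$ it gives
\[
\limsup_{\eps\to0}f^\eps(x_\eps+\eps y)\le\gamma^{-1}\rho_S(y,S(y)+\delta).
\]
Since $f^\eps$ is bounded, we may integrate over $Q$. Letting
$\delta\downarrow\gamma q$ proves \eqref{e:avg}.

\medskip
\noindent\emph{Step 4: property (b).}
Along a subsequence, $f^\eps$ converges weakly$^*$ in $L^\infty(U)$ to some $f$.
Its averages on the cells of $\eps\Z^n$ have the same limit. By \eqref{e:avg} and
Fatou's lemma, $f-\bar g\le K^+(\nabla d_E,v_E)$ almost everywhere in $U$.

Write $d=d_E(\cdot,t)$. Let $0\le\eta\in C_c^\infty(U)$, and let
$\zeta\in C_c^\infty(U;[0,1])$ equal $1$ near $\spt\eta$. Let $w^\eps\to d+\eta$
attain equality in Proposition \ref{p:static}(ii). Since $u^\eps\to d$ uniformly,
we may add vanishing constants so that $w^\eps\ge u^\eps$ on $\spt\zeta$. Test
\eqref{e:oneside} with $\zeta(w^\eps-u^\eps)$, which tends to $\eta$ uniformly. By
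convexity,
\begin{multline*}
\int\zeta\,\varphi\Bigl(\frac x\eps,Dw^\eps\Bigr)
-\int\zeta\,\varphi\Bigl(\frac x\eps,Du^\eps\Bigr)
+C\int|w^\eps-u^\eps||\nabla\zeta|\,dx\\
+\int(f^\eps-g_\eps)\,\zeta\,(w^\eps-u^\eps)\,dx\ge0 .
\end{multline*}
The third term tends to zero, because $\eta\nabla\zeta=0$. Proposition
\ref{p:static}(ii) yields
\[
\int\bigl(\sigma(\nabla d+\nabla\eta)-\sigma(\nabla d)
+K^+(\nabla d_E,v_E)\,\eta\bigr)\,dx\ge0 .
\]
As $U$ is arbitrary, this holds for all $0\le\eta\in C_c^\infty(R_E(t))$. Property
(b) follows from Remark \ref{r:minimax}.
\end{proof}

\subsection{Comparison and convergence}

In the next two statements $\sigma$ and $K^\pm$ are as general as in Section
\ref{s:sett}. Let $E$ be an inner flow with $E(0)$ bounded, and let $D$ be the
complement of an outer flow. By (a), the sets $E(t)$ are bounded locally uniformly
in $t$. Hence
\[
Z=\{(y-x,t,s):x\in E(t),\ y\in D(s)\}
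\]
is closed.

\begin{lem}\label{l:contact}
Let a smooth function $N$ attain its minimum on $Z$ at $(\xi_0,t_0,s_0)$, with
$t_0,s_0>0$. Suppose that its gradient there is a positive multiple of
$(\nu,-v_1,v_2)$, with $|\nu|=1$. Then for every $\theta\in(0,1)$ there are an
open set $U$ and Lipschitz functions $u_1,u_2$ on $U$ such that
$\emptyset\ne\{u_1<u_2\}\Subset U$ and, in $U$,
\[
|\nabla u_i-\nu|\le\theta,\qquad
\kappa_\sigma(u_1)\le K^+(\nabla u_1,v_1+\theta),\qquad
\kappa_\sigma(u_2)\ge K^-(\nabla u_2,v_2-\theta).
\]
In particular, $K^+(\nu,v_1)\ge K^-(\nu,v_2)$.
\end{lem}

\begin{proof}
Translating $D$, we assume $\xi_0=0$. For $A$ large, every $(\xi,t,s)\in Z$
satisfies
\begin{equation}\label{e:parab}
\nu\cdot\xi-v_1(t-t_0)+v_2(s-s_0)\ge-A\bigl(|\xi|^2+|t-t_0|^2+|s-s_0|^2\bigr).
\end{equation}
Let $B=2A+1$ and
\begin{align*}
\Psi_1(z,r)&=\min_{(x,t)\in E}
\bigl[\nu\cdot(z-x)+v_1(r-t)+B|(z-x,r-t)|^2\bigr],\\
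\Psi_2(z,r)&=\max_{(y,s)\in D}
\bigl[\nu\cdot(z-y)+v_2(r-s)-B|(z-y,r-s)|^2\bigr].
\end{align*}
By \eqref{e:parab}, the first bracket at $r=t_0$ exceeds the second one at $r=s_0$
by at least
\[
|z-x|^2+|z-y|^2+|t-t_0|^2+|s-s_0|^2 .
\]
So $\Psi_1(\cdot,t_0)\ge\Psi_2(\cdot,s_0)$, with equality exactly on the nonempty
compact set $\Gamma=E(t_0)\cap D(s_0)$. For $z\in\Gamma$ the only optimal points
are $(z,t_0)$ and $(z,s_0)$. Moreover, up to additive constants,
\[
\Psi_1=B\,d_E^2\Bigl(\cdot+\frac{(\nu,v_1)}{2B}\Bigr),\qquad
\Psi_2=-B\,d_D^2\Bigl(\cdot-\frac{(\nu,v_2)}{2B}\Bigr).
\]
Thus, for $z$ in a small bounded neighborhood $U$ of $\Gamma$ and $r$ near $t_0$,
respectively $s_0$, the shifted points are regular, and the gradient of $\Psi_i$
is as close to $(\nu,v_i)$ as we wish. Let $2c>0$ be the minimum of
$\Psi_1(\cdot,t_0)-\Psi_2(\cdot,s_0)$ on $\partial U$. Take
$u_1=\Psi_1(\cdot,r_1)$ and $u_2=\Psi_2(\cdot,r_2)+c$, where $r_1,r_2$ are close
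to $t_0,s_0$ and avoid the exceptional times in Definition \ref{d:flow}. These
functions have the required properties. The last assertion follows from Remark
\ref{r:weakmax} and the semicontinuity of $K^\pm$, as $\theta\to0$.
\end{proof}

The function $H$ need not be strictly increasing. We compensate for this by a
dilation.

\begin{teor}[Comparison]\label{t:comp}
Assume that, whenever $v_1<v_2$, we have $K^+(\nu,v_1)\le K^-(\nu,v_2)$ and these
two numbers are not both zero. Then $\Delta(t)=\dist(E(t),D(t))$ satisfies
$\Delta(t)\ge\Delta(0)$ for all $t\ge0$.
\end{teor}

\begin{proof}
Suppose that $\Delta(T)^4+2\alpha T<\Delta(0)^4$ for some $T,\alpha>0$. We use the
quartic penalization of \cite{ES}. The function
\[
N(\xi,t,s)=|\xi|^4+\Lambda(t-s)^2+\alpha(t+s)
\]
has a minimum point $X_0=(\xi_0,t_0,s_0)$ on $Z$, and
$N(X_0)\le\Delta(T)^4+2\alpha T$. For $\Lambda$ large we have $t_0,s_0>0$.
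Otherwise, letting $\Lambda\to\infty$, we would find $(\xi,0,0)\in Z$ with
$|\xi|<\Delta(0)$. Also $\xi_0\ne0$. Otherwise (a) would give points
$(\xi,t_0-h,s_0-h)\in Z$ with $|\xi|\le C\sqrt h$, at which
$N\le N(X_0)+Ch^2-2\alpha h$. Hence the gradient of $N$ at $X_0$ is a positive
multiple of some $(\nu,v_1',v_2)$ with $|\nu|=1$. Setting $v_1=-v_1'$, we have
$v_1<v_2$, because $\partial_tN+\partial_sN=2\alpha$. By Lemma \ref{l:contact} and
the assumption,
\[
K^+(\nu,v_1)=K^-(\nu,v_2)=:k\ne0 .
\]

The dilation $\lambda E$, in space and time, is an inner flow for $K^+/\lambda$.
Let $Z_\lambda$ be built from $\lambda E$ and $D$. As $\lambda\to1$, the minimum
points of $N+|\cdot-X_0|^2$ on $Z_\lambda$ converge to $X_0$. Lemma
\ref{l:contact} applies at these points, with data
$(\nu^\lambda,v_1^\lambda,v_2^\lambda)\to(\nu,v_1,v_2)$. It gives
\[
\lambda^{-1}K^+(\nu^\lambda,v_1^\lambda)\ge K^-(\nu^\lambda,v_2^\lambda)
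\ge K^+(\nu^\lambda,v_1^\lambda).
\]
If $k>0$, the middle term is positive for $\lambda$ near $1$, by lower
semicontinuity, and $\lambda>1$ gives a contradiction. If $k<0$, the last term is
negative, by upper semicontinuity, and $\lambda<1$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
By Proposition \ref{p:H}(ii) and our assumptions, Theorem \ref{t:comp} applies to
\eqref{e:K}. If $u,u'$ are level--set flows starting from $u_0$, it gives
$\{u\le s\}\subset\{u'<s'\}$ for $s<s'$. Hence $u'\le u$, and uniqueness follows.

For each rational $s$ choose discrete flows starting from $\{u_0<s\}$. Along a
common subsequence, their tracks converge to sets $E^s$, and the tracks of their
complements converge to sets $D^s$. Then $E^s\cup D^s=\R^n\times[0,\infty)$. By
\eqref{e:init}, $E^s(0)\subset\{u_0\le s\}$ and $D^s(0)\subset\{u_0\ge s\}$. Part
(i) and Theorem \ref{t:comp} give $E^s\cap D^{s'}=\emptyset$ for $s<s'$. The
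function $u(x,t)=\inf\{s:(x,t)\in E^s\}$ is finite by (a), and
\[
\{u\le s\}=\bigcap_{s'>s}E^{s'},\qquad\{u\ge s\}=\bigcap_{s'<s}D^{s'}
\qquad(s\in\R).
\]
So $u$ is continuous and $u(\cdot,0)=u_0$. By a diagonal argument, these monotone
intersections are themselves limits of tracks. By (i), $u$ is a level--set flow.

Finally, let $E$ be any limit of tracks of discrete flows with
$\{u_0<s\}\subset E_0^\eps\subset\{u_0\le s\}$. Comparison with $\{u<s'\}$, for
$s'>s$, gives $E\subset\{u\le s\}$. In the same way, any limit of the tracks of
the complements is contained in $\{u\ge s\}$. By compactness, this is the required
convergence.
\end{proof}

\subsection{Evolution of planar sets}

In the plane, almost everywhere uniqueness of the correctors is enough.

\begin{teor}[Effective motion in the plane]\label{t:plane}
Assume \emph{(U$_2$)} and $\bar g=0$, and let $\tau/\eps\to\gamma\in(0,\infty)$.
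Then the scheme converges to the law \eqref{e:law}, \eqref{e:K}.
\end{teor}

\begin{rk}
By Proposition \ref{p:generic}, this applies to $\varphi+b(y)\cdot p$ for every
$\varphi$ and almost every small $b$. The perturbation amounts to the forcing term
$\eps^{-1}(\dive b)(x/\eps)$. In particular, $\varphi$ may be the density
$a(y)(|p_1|+|p_2|)$ mentioned in \cite{BMN}.
\end{rk}

The proof moves the dependence on the direction from the law into the anisotropy.
Let $\chi\ge0$ be a bounded, zero--homogeneous Borel function. On a half--plane
$\{p\cdot e>0\}$ there is a convex one--homogeneous function $\sigma_\chi$ with
$\Ls_{\sigma_\chi}=\chi\Ls_\sigma$. It is unique up to linear functions, and it
does not change if $\chi$ is modified on an $\Ls_\sigma$--null set.

\begin{lem}[Change of anisotropy]\label{l:chain}
Let $u$ be Lipschitz on an open set $U\subset\R^2$, with $e\cdot\nabla u\ge c>0$,
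and let $f\in L^\infty(U)$. If $\kappa_\sigma(u)\le f$ in $U$, then
$\kappa_{\sigma_\chi}(u)\le\chi(\nabla u)f$ in $U$. The same holds with both
inequalities reversed.
\end{lem}

\begin{proof}
Take $e=e_2$. Locally, the level sets $\{u=s\}$ are graphs $x_2=h(x,s)$, where
$x=x_1$, and $(x,s)\mapsto(x,h)$ is bi--Lipschitz. A hat will denote composition
with this map. We first show that, for $z\in\partial\sigma(\nabla u)$,
\begin{equation}\label{e:slice}
\dive z\le f\quad\Longleftrightarrow\quad
\partial_x\hat z_1\le\hat f\ \text{ in every such chart.}
\end{equation}
If $\tilde u$ is another function of the same kind, with graphs $\tilde h$, then
$\int Y\cdot\nabla\tilde u=\iint Y(x,\tilde h)\cdot(-\partial_x\tilde h,1)\,dx\,ds$
for every bounded field $Y$. Recall also that every value of $z$ satisfies
$z\cdot p\le\sigma(p)$ for all $p$.

Let $\zeta(x,s)\ge0$ be a test function, $\lambda>0$ small, and
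$\tilde h=h-\lambda\zeta$, so that $\tilde u\ge u$. Then
\[
\int z\cdot\nabla(\tilde u-u)\le\lambda\iint z_1(x,\tilde h)\,\partial_x\zeta,
\qquad
\int f\,(\tilde u-u)=\lambda\iint\hat f\zeta+o(\lambda).
\]
The second formula follows from the theorems of Fubini and Lebesgue on vertical
lines. As $\lambda\to0$, $z_1(x,\tilde h)\to\hat z_1$ in $L^1$, since these
changes of variables are uniformly bi--Lipschitz. This proves ``$\Rightarrow$''.
Conversely, let $\eta\ge0$ be a test function in the chart and
$\tilde u=u+\lambda\eta$, so that $\tilde h\le h$. Then
\[
\iint\hat z_1\,\partial_x(h-\tilde h)\le
\lambda\int\hat z(x_1,\tilde u)\cdot\nabla\eta,\qquad
\iint\hat f\,(h-\tilde h)=\lambda\int f\eta+o(\lambda),
\]
and ``$\Leftarrow$'' follows in the same way.

Let $\psi=\sigma(\cdot,1)$, and let $r(\cdot)$ be the inverse of the monotone
graph $\partial\psi$. It is single--valued outside a countable set. Let $\Phi$ be
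a primitive of $\chi(r(\cdot),1)$. Then $\Phi$ is Lipschitz and nondecreasing, and
$\Phi(\partial\psi)$ is the subdifferential of $\sigma_\chi(\cdot,1)$, up to a
constant.

Suppose that $\dive z\le f$. For almost every $s$, the function
$P=\hat z_1(\cdot,s)$ satisfies $P\in\partial\psi(-\partial_xh)$ and
$P'\le\hat f$. So $P$ and $\Phi(P)$ have bounded variation, and the singular parts
of their derivatives are nonpositive. The pointwise derivative of $P$ vanishes
almost everywhere on the preimage of any null set. Hence, almost everywhere,
\[
\Phi(P)'=\chi(-\partial_xh,1)\,P'\le\chi(-\partial_xh,1)\,\hat f .
\]
Now apply \eqref{e:slice} to $\sigma_\chi$ and to the selection of
$\partial\sigma_\chi(\nabla u)$ whose first component is $\Phi(z_1)$. The reversed
inequalities follow by considering $-u$ and $\sigma(-\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
In view of the proof of Theorem \ref{t:main}(ii), we only need the conclusion of
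Theorem \ref{t:comp}. Suppose that it fails. As in the proof of that theorem,
Lemma \ref{l:contact} applies to $\lambda E$ and $D$ for $\lambda$ near $1$, with
data converging to some $(\nu,v_1,v_2)$ with $v_1<v_2$. Fix nonzero numbers $w<w'$
of the same sign in $(v_1,v_2)$. We obtain $u_1,u_2$ with gradients close to
$\nu$, with $\emptyset\ne\{u_1<u_2\}\Subset U$, and with
\[
\kappa_\sigma(u_1)\le\lambda^{-1}K^+(\nabla u_1,w),\qquad
\kappa_\sigma(u_2)\ge K^-(\nabla u_2,w').
\]
Let $\chi=1/|K^+(\cdot,w)|$. Let $\chi'$ be the maximum of $\chi$ and
$1/|K^-(\cdot,w')|$ if $w>0$, and their minimum if $w<0$. By Proposition
\ref{p:H}, these functions are bounded, and they agree in the directions with a
unique corrector. Thus $\sigma_{\chi'}=\sigma_\chi$, and Lemma \ref{l:chain} gives
\[
\kappa_{\sigma_\chi}(u_1)\le\lambda^{-1}\operatorname{sign}w,\qquad
\kappa_{\sigma_\chi}(u_2)\ge\operatorname{sign}w .
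\]
This contradicts Remark \ref{r:weakmax}, if we take $\lambda>1$ when $w>0$ and
$\lambda<1$ when $w<0$.
\end{proof}

\subsection{Smaller time steps and the Einstein relation}

Let $n=2$, let $\varphi$ be elliptic, and let $g=0$. If $\nu$ is not rational, let
$S_\nu$ be the unique corrector and define the \emph{mobility}
\[
\mu(\nu)=\Bigl(\int_Q\frac{dy}{|\nabla S_\nu|}\Bigr)^{-1}.
\]
Set $\mu(\nu)=0$ if $\nu$ is rational. By Propositions \ref{p:H} and
\ref{p:small}, $\mu$ is bounded and Borel. It is even, so the seminorm
\[
\tilde\sigma(p)=\frac14\int|p\cdot\nu^\perp|\,\mu(\nu)\,d\Ls_\sigma(\nu)
\]
satisfies $\Ls_{\tilde\sigma}=\mu\Ls_\sigma$. This measure has no atoms, and hence
$\tilde\sigma$ is $C^1$ outside the origin. The law $v=\kappa_{\tilde\sigma}$,
that is, \eqref{e:law} for $\tilde\sigma$ and $K^\pm=v$, gives a meaning to
$v=\mu(\nu)\kappa_\sigma$ with a merely measurable mobility.

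\begin{teor}[Einstein relation]\label{t:einstein}
For every elliptic planar medium there is a function $\gamma_0(\eps)\to0$ such
that, if $\tau/\eps\to0$ and $\tau/\eps\ge\gamma_0(\eps)$, the scheme converges to
the law $v=\kappa_{\tilde\sigma}$.
\end{teor}

In particular, the limit is stationary if $\mu=0$ almost everywhere with respect
to $\Ls_\sigma$, for instance if all correctors have gaps.

\begin{proof}
\emph{Step 1: the limit $\gamma\to0$.}
Let $E_j$ be inner flows for the laws \eqref{e:K} with parameters $\gamma_j\to0$,
and let $E_j\to E$. We show that $E$ satisfies (b) for $v=\kappa_{\tilde\sigma}$.

For $w\ne0$ set $\chi_j(\nu)=\gamma_jw/H^+(\nu,\gamma_jw)$. These functions are
positive and uniformly bounded, by Proposition \ref{p:H}(iii). They converge to
$\mu$ in the directions which are not rational, by (E1) and Proposition
\ref{p:small}(ii). At an atom $\nu$ of $\Ls_\sigma$, (E2) bounds
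$|H^+(\nu,\delta)|$ from below for $\delta\neq0$, so $\chi_j(\nu)\to0=\mu(\nu)$.
The remaining directions form a null set. Hence $\chi_j\to\mu$ in
$L^1(\Ls_\sigma)$. After adding linear functions, $\sigma_{\chi_j}\to\tilde\sigma$
locally uniformly on any given open half--plane through the origin.

Fix $t$ such that (b) holds at time $t$ for all $E_j$, and such that $d_E$ and all
$d_{E_j}$ are differentiable at $(x,t)$ for almost every $x$. Let $x_0\in R_E(t)$.
Take $w\ne0$ larger than $(t-t')/|x_0-x'|$ for all nearest points $(x',t')\in E$
to $(x_0,t)$. For $j$ large, a fixed ball around $x_0$ lies in $R_{E_j}(t)$, and
in this ball $e\cdot\nabla d_{E_j}\ge c$ and $v_{E_j}\le w$. By Lemma
\ref{l:chain},
\[
\kappa_{\sigma_{\chi_j}}(d_{E_j}(\cdot,t))\le w
\]
there. We have $\nabla d_{E_j}\to\nabla d_E$ almost everywhere, and $\tilde\sigma$
is differentiable. So the corresponding fields converge boundedly and almost
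everywhere to $z=\nabla\tilde\sigma(\nabla d_E)$, and $\dive z\le w$ near $x_0$.
The field $z$ does not depend on $x_0$ or $w$. Therefore $\dive z$ is a Radon
measure in $R_E(t)$, with nonpositive singular part and with density at most
$v_E$. This is (b).

\medskip
\noindent\emph{Step 2: the choice of $\gamma_0$.}
Fix a metric for the convergence of closed sets, and let
$I_j=[1/(j+1),1/j]$. By Theorem \ref{t:main}(i) and compactness, there is
$\eps_j>0$ such that every track with $\eps\le\eps_j$ and $\tau/\eps\in I_j$ lies
within $1/j$ of an inner flow of \eqref{e:K} with $\gamma\in I_j$. We may assume
that $\eps_j$ is strictly decreasing and $\eps_j\le j^{-2}$. Set
$\gamma_0(\eps)=1/j$ for $\eps_{j+1}<\eps\le\eps_j$.

Let $\gamma_0(\eps)\le\tau/\eps\to0$. Then $\tau/\eps\in I_i$ for some
$i\to\infty$ with $\eps\le\eps_i$. So every limit of tracks is a set $E$ as in
Step 1. Moreover $\tau/\eps^2\to\infty$, so that (a) and \eqref{e:init} hold as
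well. Hence $E$ is an inner flow of $v=\kappa_{\tilde\sigma}$. Since $\varphi$ is
even and $g=0$, the complements are discrete flows for the same medium, and their
limits are complements of outer flows. Theorem \ref{t:comp} applies to
$v=\kappa_{\tilde\sigma}$, and we conclude as in the proof of Theorem
\ref{t:main}(ii).
\end{proof}

\end{document}
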